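# Dynamical breaking of time reversal symmetry: a proof of GUE statistics for billiards of constant width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutkin predicted that a billiard of constant width has a spectrum of doublets with GUE statistics, although it is time reversal invariant and has no spatial symmetry. We prove this for ring-shaped billiards, in the limit of long straight parts and many weak bends. For almost every shape in an explicit family of smooth billiards, all local statistics in the band with $N$ open channels converge to those of the doubled circular unitary ensemble of size $N$. A mirror symmetry changes the limit to the orthogonal ensemble. At high energies we obtain the GUE law, and also a Berry–Robnik superposition with an explicit weight. Finally, we prove the unitary law in suitable energy windows for billiards with hyperbolic classical dynamics.

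## 1. Introduction

According to the conjecture of Bohigas, Giannoni and Schmit [1], the levels of a chaotic billiard should follow the statistics of the Gaussian Orthogonal Ensemble (GOE). The unitary ensemble (GUE) is normally associated with a magnetic field, or with a complex representation of a symmetry group [2]. Gutkin [3] proposed a third mechanism. In a billiard of constant width a trajectory never reverses its sense of rotation. The levels should therefore form doublets, and the doublets should have GUE statistics. A mirror symmetry should restore GOE statistics.

The evidence in [3] is a numerical computation for convex billiards and a heuristic periodic orbit argument. Related numerical results for ring-shaped billiards are due to Veble, Prosen and Robnik [4]. Dietz et al. [5] studied the effect in microwave experiments. Akila and Gutkin [6] analysed it, with random matrix models, on quantum graphs whose vertices forbid backscattering. We know of no proof of the effect for a billiard.

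In this paper we give such a proof for the Dirichlet Laplacian in ring-shaped planar domains of constant width. The domains are deterministic, and the only average is over energy. Theorem 1 finds the exact limiting law of the levels, with and without a mirror symmetry. It covers the nearest neighbour distribution and correlation functions of every order, and needs no tuning of the energy. Theorem 2 deduces the GUE law at high energies. It also gives a mixture of GUE and Poisson statistics, as anticipated in [3, Section 4]. Theorem 3 treats fully chaotic billiards made of segments and semicircles.

These results concern families of billiards and iterated limits. They do not settle the high energy limit for one fixed billiard.

The closest rigorous results are those of Valkó and Virág [7] and Sadel and Virág [8]. They obtain GOE statistics for random lattice operators on long boxes, also through transfer matrices and iterated limits. We use several other known ideas:

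- the description of long tubes by scattering matrices [9];
- the replacement of an energy average by a torus average [10];
- the forward scattering mechanism for waveguides [11];
- the Fourier analysis of random products in compact groups [12].

The versions needed here are proved below. In particular, backscattering is estimated rather than neglected.

## 2. Billiards of constant width

A *track* is a planar domain
$$Q=\{\gamma(s)+y\,\mathbf n(s):\ |y|<\pi/2\},$$
where $\gamma$ is a simple closed curve with arclength $s$, unit normal $\mathbf n$ and curvature $\kappa$. The Euclidean metric is $h^2ds^2+dy^2$, with $h=1-\kappa(s)y$. Every cross-section $s=\mathrm{const}$ is a periodic orbit. No other orbit can be tangent to one, so the sign of $\dot s$ is conserved.

Our smooth tracks are built on a sequence of simple polygons of perimeter one. The index $n$ of the sequence is usually suppressed. A polygon has $M$ vertices. Side $l$ joins vertices $l-1$ and $l$ and has length $\ell_l$. The signed exterior angle at vertex $l$ is $\alpha_l$. For a fixed $c>0$ and some $\alpha=\alpha(n)$ we assume
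$$c\alpha\le|\alpha_l|\le\alpha,\qquad \ell_l\le \frac1{cM},\qquad M\alpha^2\to\infty,\qquad M\alpha^4\to0. \tag{1}$$
For example, take $M$ even and rescale the zigzag with vertices $(1+(-1)^lM^{-4/3})e^{2\pi il/M}$. Here $\alpha=M^{-1/3}$, and all sufficiently close polygons also satisfy (1).

We consider two cases.

- **Asymmetric case, $\beta=2$.** The lengths $\ell_1,\dots,\ell_M$ are linearly independent over $\mathbb Q$.
- **Mirror case, $\beta=1$.** Here $M=2r$, the polygon is symmetric about the line through vertices $r$ and $M$, and $\ell_1,\dots,\ell_r$ are linearly independent over $\mathbb Q$.

Moving vertex $l$ changes $\ell_l$ and $\ell_{l+1}$ independently. Hence these conditions hold for almost every polygon and almost every symmetric polygon, respectively.

To round the corners, fix $\Omega>0$ and a real even Schwartz function $g$. We require that $\hat g(\omega)=\int g(s)e^{-i\omega s}ds$ satisfy
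$$\hat g(0)=1,\qquad \hat g(\omega)\ne0\iff|\omega|<\Omega .$$
Choose real even $g_n\in C_c^\infty$ with $\int g_n=1$ and $\|g_n-g\|_1+\|g_n-g\|_\infty\le\alpha$. Dilate the polygon by a factor $L$, and replace corner $l$ by the arc of curvature $\alpha_lg_n(s)$. This arc is symmetric and turns by $\alpha_l$, so it fits into the corner.

For large $n$, and then large $L$, we obtain a track $Q_{n,L}$ with $C^\infty$ boundary. The arclength between the midpoints of bends $l-1$ and $l$ is
$$L_l=L\ell_l+c_l,$$
with $c_l$ independent of $L$. In the asymmetric case the straight parts have distinct lengths, so the track has no nontrivial isometry.

## 3. Spectral statistics

Let $\lambda_1^2\le\lambda_2^2\le\dots$ be the Dirichlet eigenvalues. At a wave number $k\in(N,N+1)$ there are $N$ open channels. Put
$$p_j=\sqrt{k^2-j^2},\qquad v_j=\frac{dp_j}{dk}=\frac k{p_j},\qquad \rho(k)=\frac1{2\pi}\sum_{j=1}^Nv_j .$$
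The unfolded spectrum seen from $k$ is the counting measure
$$X_L(k)=\sum_m\delta_{L\rho(k)(\lambda_m-k)} .$$
The normalization gives doublets unit density.

A *statistic* is a function $F$ on locally finite counting measures on $\mathbb R$ which is continuous in the vague topology and satisfies $|F(X)|\le C(1+X([-C,C]))^C$ for some $C$. Examples are correlation sums of any order and the spacing sums $\sum_m\psi(x_m)\psi'(x_{m+1}-x_m)$, with continuous test functions of compact support. We write
$$\langle F\rangle_I=\frac1{|I|}\int_IF(X_L(k))\,dk .$$

Let $U$ be Haar distributed in $U(K)$. Let $\vartheta_1,\dots,\vartheta_K$ be the eigenphases of $U$ if $\beta=2$ (CUE), and of $U^TU$ if $\beta=1$ (COE). Denote by $\mathcal C_\beta(K,w)$ the point process
$$\frac K{2\pi w}(\vartheta_a+2\pi\mathbb Z),\qquad 1\le a\le K,$$
which has density $w$. For $K=1$ it is a uniformly shifted lattice. Define
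$$K(k)=1+\#\{1\le j<N:\ p_j-p_{j+1}<\Omega\},\qquad w_j=\frac{v_j}{v_1+\dots+v_N},$$
and let $\Xi_\beta(k)$ be the independent superposition
$$\Xi_\beta(k)=\mathcal C_\beta(K,w_1+\dots+w_K)+\sum_{j>K}\mathcal C_\beta(1,w_j).$$
We write $2\Xi$ for the process with every point counted twice.

**Theorem 1.** *Let $2N-1\ge\Omega^2$, and let $I\subset(N,N+1)$ be a compact interval. For every statistic $F$, the tracks $Q_{n,L}$ satisfy*
$$\lim_{n\to\infty}\lim_{L\to\infty}\langle F\rangle_I=\frac1{|I|}\int_I\mathbf E\,F(2\Xi_\beta(k))\,dk .$$
*If $\Omega^2=2N-1$, then $\Xi_\beta(k)=\mathcal C_\beta(N,1)$ throughout the band. The levels then form doublets with CUE$(N)$ statistics in the asymmetric case and COE$(N)$ statistics in the mirror case.*

We first study a single bend, then the limit $L\to\infty$, and then the product of many bends. Constants may depend on $N$, $I$, $g$ and $c$.

### 3.1. A single bend

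Let $\chi_j(y)=\sqrt{2/\pi}\,\sin j(y+\pi/2)$. The propagating waves in the straight guide are
$$e_j=p_j^{-1/2}\chi_j(y)e^{ip_js},\qquad e_{N+j}=\bar e_j,\qquad 1\le j\le N .$$
Their momenta are $q_j=p_j$ and $q_{N+j}=-p_j$. Direct integration gives
$$y_{jj'}:=\int y\chi_j\chi_{j'}\,dy=\begin{cases}-\dfrac{8jj'}{\pi(j^2-j'^2)^2},&j-j'\text{ odd},\\[1mm] 0,&j-j'\text{ even},\end{cases}\qquad \int y\chi_j'\chi_{j'}'\,dy=\frac{j^2+j'^2}2\,y_{jj'} .$$
For $1\le\mu,\nu\le2N$, the symbol $y_{\mu\nu}$ refers to the corresponding channels. In $N\times N$ blocks, set
$$J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\mathcal G=\{B:\ B^*JB=J,\ \sigma\bar B\sigma=B\},\quad B^\sharp=\sigma B^{-1}\sigma .$$
We identify $U(N)$ with a subgroup of $\mathcal G$ by $\iota(U)=\operatorname{diag}(U,\bar U)$, and use the same formula for Lie algebras.

**Lemma 1.** *Consider an infinite guide whose curvature $\kappa$ has compact support, with $\|\kappa\|_1\le\pi$ and $\|\kappa\|_\infty$ sufficiently small. There is a matrix $B(k)\in\mathcal G$, continuous in $k\in I$, with the following property. For every $f\in\mathbb C^{2N}$, the Dirichlet problem $-\Delta u=k^2u$ has a solution asymptotic to $\sum f_\nu e_\nu$ on the left and to $\sum(Bf)_\nu e_\nu$ on the right. The errors decay exponentially in local $H^1$ norms, uniformly in $k$. If $\kappa$ is even, then $B^\sharp=B$.*

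*If $\|\kappa\|_1+\|\kappa\|_\infty=O(\alpha)$, then $B=1+\mathcal L(\kappa)+O(\alpha^2)$, where*
$$\mathcal L(\kappa)_{\mu\nu}=-iJ_{\mu\mu}\,\hat\kappa(q_\mu-q_\nu)\,y_{\mu\nu}\,\frac{(q_\mu+q_\nu)^2}{4\sqrt{|q_\mu q_\nu|}} . \tag{2}$$

*Proof.* Put $\mathcal Du=(\partial_su,\partial_yu,u)$ and $\eta=|\kappa|^{1/2}$. In weak form the equation reads
$$(-\partial_s^2-\partial_y^2-k^2)u+\mathcal D^*\eta^2b\,\mathcal Du=0,$$
where $b$ is bounded and
$$\eta^2b=\operatorname{diag}\big(h^{-1}-1,\ h-1,\ k^2(1-h)\big)=\kappa y\operatorname{diag}(1,-1,k^2)+O(\kappa^2).$$

Let $G$ be the following Green operator of the straight guide. On the channels $j>N$ it is the usual inverse, which is bounded from $H^{-1}$ to $H^1_0$. On an open channel it is convolution with $-\mathbf 1_{s>0}\sin(p_js)/p_j$. Set $\varphi_\nu=\eta\mathcal De_\nu$ and $\Gamma=\eta\mathcal DG\mathcal D^*\eta$. Then $\Gamma=\Gamma_0+\Gamma_1$, where
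$$(\Gamma_1\xi)(s)=\frac i2\sum_\nu J_{\nu\nu}\,\varphi_\nu(s)\int_{-\infty}^s\langle\xi(s'),\varphi_\nu(s')\rangle_{L^2(dy)}\,ds'$$
and $\Gamma_0=\eta\mathcal T\eta$. The operator $\mathcal T$ is bounded on $L^2$ and commutes with translations in $s$. It collects the closed channels and the delta function produced by differentiating the open-channel kernel twice.

The Volterra estimate $\|(\Gamma_1b)^d\|\le(C\|\kappa\|_1)^d/(d-1)!$ shows that $1+\Gamma_1b$ has a uniformly bounded inverse. Since $\|\Gamma_0\|\le C\|\kappa\|_\infty$, so does $1+\Gamma b$. The function
$$u_\nu=e_\nu-G\mathcal D^*\eta b(1+\Gamma b)^{-1}\varphi_\nu$$
solves the equation. It has the required asymptotics, with
$$B_{\mu\nu}=\delta_{\mu\nu}-\frac i2J_{\mu\mu}\big\langle b(1+\Gamma b)^{-1}\varphi_\nu,\varphi_\mu\big\rangle . \tag{3}$$
This expression is continuous in $k$.

Green's formula gives $B^*JB=J$. Applied to $u_\nu$ and any other solution with asymptotics of this form, it shows that the amplitudes of that solution are also related by $B$. Taking $\bar u$ gives $\sigma\bar B\sigma=B$. For even $\kappa$, taking $u(-s,y)$ gives $B^\sharp=B$.

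Under the last hypothesis, $\|\varphi_\nu\|^2$ and $\|\Gamma\|$ are $O(\alpha)$. Up to $O(\alpha^2)$, the scalar product in (3) is therefore
$$\hat\kappa(q_\mu-q_\nu)\,\frac{y_{\mu\nu}}{\sqrt{|q_\mu q_\nu|}}\Big(q_\mu q_\nu+\frac{q_\mu^2+q_\nu^2}2\Big).$$
This proves (2). ∎

Thus forward scattering samples $\hat\kappa$ at the differences $p_j-p_{j'}$. Backscattering samples it at the sums $p_j+p_{j'}$, and only for $j\ne j'$.

### 3.2. Long straight parts

In this subsection the $M$ bends are fixed and satisfy the hypotheses of Lemma 1. Their matrices are $B_l$. We have $L_l=L\ell_l+c_l$ and $\sum\ell_l=1$. Assume that some sides, called *free*, have rationally independent $\ell_l$, and that each other $L_l$ is a fixed integer combination of the free ones. Let $\Theta$ be the torus of phases $\theta=(\theta_l)$, $\theta_l\in\mathbb T^N$, obeying the same integer relations. Under its uniform measure the free phases are independent.

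Put
$$D_l=\iota(\operatorname{diag}e^{i\theta_{lj}}),\qquad V=\operatorname{diag}(v_1,\dots,v_N,v_1,\dots,v_N),\qquad E_l(x)=D_le^{ix\ell_lJV},$$
$$T_l(x)=B_lE_l(x)\cdots B_1E_1(x),\qquad T=T_M,\qquad P_l=T_l(0),\qquad P_0=1 .$$
Consider the eigenvalue problem for functions $f_l:[0,\ell_l]\to\mathbb C^{2N}$,
$$-iJV^{-1}f_l'=xf_l,\qquad f_{l+1}(0)=B_lD_lf_l(\ell_l),\qquad l\bmod M . \tag{4}$$
Since $B_lD_l$ preserves $J$, this problem is self-adjoint for the squared norm $\sum_l\int f_l^*Vf_l$. Let $Y(k,\theta)=\sum\delta_{\rho(k)x}$, summed over its eigenvalues.

Join the intervals into $[0,1]$, and write $f_l=P_{l-1}z$ on the $l$th interval. Then $z$ is continuous and
$$z'=ixJ\Psi(t)z,\qquad\Psi(t)=P_{l-1}^*VP_{l-1}\ \text{ on the $l$th interval}. \tag{5}$$

**Lemma 2.**

*(i) The eigenvalues of (4) are the zeros of $\det(T(x)-1)$, with multiplicities. In particular, $Y$ is continuous in $(k,\theta)$.*

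*(ii) For $\theta$ uniform on $\Theta$, the process $Y$ is stationary with density $2$.*

*(iii) At most $2N(1+x_0\|\Psi\|_\infty)$ eigenvalues lie in $[-x_0,x_0]$.*

*Proof.* (i) Eigenfunctions correspond to vectors in $\ker(T(x)-1)$, so all zeros are real. Differentiating (5) in $x$ shows that $-iT^*JT'$ is positive definite for real $x$. If $Tf=f$, then $f^*J(T-1)=0$ and $f^*JT'f=f^*T^*JT'f$. So $T'$ gives a nondegenerate pairing between the left and right kernels of $T-1$. The order of the zero is therefore the dimension of the kernel. Continuity follows from Hurwitz's theorem.

(ii) The shift $\theta_{lj}\mapsto\theta_{lj}+x\ell_lv_j$ preserves $\Theta$ and translates the spectrum. Replacing the conditions in (4) by periodic conditions on each side changes the number of eigenvalues in any interval by at most $2NM$. The periodic problem has density $2\rho$.

(iii) The functions $z$ are orthogonal for the weight $\Psi$. On the span of those with $|x|\le x_0$, equation (5) gives $\|z'\|_2\le x_0\|\Psi\|_\infty\|z\|_2$. If this span has dimension greater than $2Nd$, it contains a nonzero $z$ vanishing at $0,1/d,\dots,(d-1)/d$. Then $\|z\|_2\le\|z'\|_2/d$, and so $d\le x_0\|\Psi\|_\infty$. ∎

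**Proposition 1.** *For every statistic $F$,*
$$\lim_{L\to\infty}\langle F\rangle_I=\frac1{|I|}\int_I\int_\Theta F(Y(k,\theta))\,d\theta\,dk .$$

*Proof.* Let $\theta_{lj}(k,L)=L_lp_j(k)$ and $Y_L(k)=Y(k,\theta(k,L))$.

*Equidistribution.* A nontrivial character of $\Theta$, evaluated at $\theta(k,L)$, has phase
$$L\sum_j\Big(\sum_{l\text{ free}}a_{lj}\ell_l\Big)p_j(k)+(\text{a function of }k),$$
with integers $a_{lj}$ not all zero. By rational independence, the coefficient of some $p_j$ is nonzero. For the largest such $j$, the derivative of the sum is analytic on $(j,\infty)$ and unbounded as $k\downarrow j$. So it has finitely many zeros in $I$. By the Riemann–Lebesgue lemma and Weyl's criterion, $(k,\theta(k,L))$ equidistributes in $I\times\Theta$. It remains to compare $X_L$ with $Y_L$.

*Quasimodes.* Suppose $L\to\infty$, $k\to k_0$ and $\theta(k,L)\to\theta^0$. Let $f$ be an eigenfunction of (4) at $(k_0,\theta^0)$ with eigenvalue $x$, and put $k'=k+x/L$. At bend $l$ take the solution from Lemma 1 with wave number $k'$ and left amplitude $D_lf_l(\ell_l)$. We have
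$$L_lp_j(k')=\theta^0_{lj}+x\ell_lv_j+o(1)\pmod{2\pi}.$$
Hence the solutions from consecutive bends, and their $s$-derivatives, differ by $o(1)$ in $L^2(dy)$ on the middle third of the side between them.

Join these solutions there by a cutoff varying on the scale $L$. The resulting function $u$ is in the domain of the Laplacian, and
$$\|(\Delta+k'^2)u\|=o(L^{-1/2}).$$
Away from the bends, $u=\sum_\nu f_{l,\nu}(s/L)e_\nu+o(1)$ on side $l$, with $s$ measured from bend $l-1$ and $e_\nu$ taken at $k$. For two eigenfunctions this gives
$$\langle u,\tilde u\rangle=\frac L{k_0}\big(\langle f,\tilde f\rangle+o(1)\big).$$
By the spectral theorem, an eigenvalue $x$ of multiplicity $d$ produces at least $d$ levels with $L(\lambda_m-k)\to x$. Compactness of $I\times\Theta$ now gives, for each continuous $\psi\ge0$ of compact support,
$$\int\psi\,dX_L(k)\ge\int\psi\,dY_L(k)-o(1),\quad\text{uniformly in }k\in I . \tag{6}$$

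*Counting.* Dirichlet–Neumann bracketing at the ends of the bends gives
$$\#\{\lambda_m\le k\}=\frac L\pi\sum_{j\le N}p_j(k)+O(1),$$
uniformly near $I$, with an error depending on the fixed bends. Thus the average over $I$ of the left side of (6) tends to $2\int\psi$. By equidistribution and Lemma 2(ii), so does the average of the right side. Together with (6), this shows that their difference tends to zero in $L^1(I)$.

The counting formula and Lemma 2(iii) also show that $X_L(k)$ and $Y_L(k)$ remain in a compact set of measures. On that set $F$ is bounded and uniformly continuous. The proposition follows. ∎

### 3.3. Many weak bends

Let $H=U(K)\times U(1)^{N-K}$, with Lie algebra $\mathfrak h$. Fix a Hermitian matrix $A$ with $iA\in\mathfrak h$ and $A_{j,j+1}\neq0$ for $j<K$. Suppose that the matrices $B_l\in\mathcal G$ satisfy, as $n\to\infty$,
$$B_l=1+\iota(i\alpha_lA+i\Delta_l)+O(\varepsilon),\qquad\alpha^2\le\varepsilon,\quad M\alpha^2\to\infty,\quad M\varepsilon^2\to0 . \tag{7}$$
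Here $c\alpha\le|\alpha_l|\le\alpha$, and the $\Delta_l=O(\alpha)$ are real diagonal matrices. Note that $\alpha\to0$ and $\varepsilon=o(\alpha)$.

Let $\bar v$ be the matrix $\operatorname{diag}(v_1,\dots,v_N)$ with its first $K$ entries replaced by their mean. It commutes with $H$.

**Proposition 2.** *Assume (7), $\ell_l=O(1/M)$ and $\sum\ell_l\to\tau$. Let the $\theta_l$ be independent and uniform, and let $V$ be fixed or convergent. Then:*

*(i) all moments of $\max_l\|P_l\|$ are bounded as $n\to\infty$;*

*(ii) there are random $U_M\in H$, converging in law to Haar measure, such that*
$$T(x)-\operatorname{diag}\big(U_Me^{i\tau x\bar v},\ \overline{U_M}\,e^{-i\tau x\bar v}\big)\to0$$
*in probability, locally uniformly in $x\in\mathbb C$.*

*Proof.* *Step 1: backscattering does not accumulate.* By the inverse function theorem in $\mathcal G$, we can write $B_l=W_le^{Z_l}$. Here $W_l\in H$ has the same expansion (7), while $Z_l=O(\varepsilon)$ lies in the orthogonal complement of $\mathfrak h$ in the Lie algebra of $\mathcal G$.

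The $2N$ characters $e^{\pm i\theta_{lj}}$ are distinct. So $\mathbf E\,D_l^{-1}Z_lD_l$ is the diagonal part of $Z_l$. This vanishes, because all diagonal elements of the Lie algebra of $\mathcal G$ belong to $\mathfrak h$.

Put $U_l=W_lD_l\cdots W_1D_1$ and $P_l=U_lS_l$. Then
$$S_l=e^{\zeta_l}S_{l-1},\qquad\zeta_l=U_{l-1}^{-1}D_l^{-1}Z_lD_lU_{l-1}.$$
The $\zeta_l$ are martingale differences of size $O(\varepsilon)$. Expanding in the Hilbert–Schmidt norm gives
$$1+\mathbf E\|S_l-1\|^2\le(1+C\varepsilon^2)\big(1+\mathbf E\|S_{l-1}-1\|^2\big).$$
Hence
$$\max_l\mathbf E\|S_l-1\|^2\le e^{CM\varepsilon^2}-1\to0 . \tag{8}$$
In the same way, $(1+C_d\varepsilon^2)^{-l}\|S_l\|^{2d}$ is a supermartingale for each integer $d\ge1$. The maximal inequality gives $\mathbf P(\max_l\|S_l\|>t)\le C_d't^{-2d}$, which proves (i).

*Step 2: forward scattering mixes $H$.* Let $\Lambda$ be a nontrivial irreducible unitary representation of $H$. Let $\Pi_a$, $a\in\mathbb Z^N$, be its weight projections, so that $\mathbf E\Lambda(D_l)=\Pi_0$. For a unit vector $\xi$ in the range of $\Pi_0$,
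$$(1-\Pi_0)\Lambda(W_l)\xi=i\alpha_l\sum_{j\ne j'}A_{jj'}\,d\Lambda(\mathsf e_{jj'})\xi+O(\varepsilon),$$
where the $\mathsf e_{jj'}$ are matrix units. The terms in the sum have distinct weights and are therefore orthogonal.

If the sum vanished, $\xi$ would be annihilated by $\mathsf e_{j,j+1}$ and $\mathsf e_{j+1,j}$ for all $j<K$, and by the diagonal matrices. These generate $\mathfrak h\otimes\mathbb C$, so $\xi$ would be invariant, which is impossible. Since the representation is finite-dimensional and $\varepsilon=o(\alpha)$, it follows that
$$\|\Pi_0\Lambda(W_l)\Pi_0\|\le1-c_\Lambda\alpha^2$$
for large $n$. By independence,
$$\big\|\mathbf E\Lambda(U_lU_{l'}^{-1})\big\|\le(1-c_\Lambda\alpha^2)^{l-l'-1},\qquad l>l' . \tag{9}$$
As $M\alpha^2\to\infty$, the Peter–Weyl theorem shows that $U_M$ converges to Haar measure.

*Step 3: the channel velocities average out.* Put $\bar V=\operatorname{diag}(\bar v,\bar v)$. This is the Haar average of $U^{-1}VU$ over $H$. The entries of $U^{-1}VU-\bar V$ are thus combinations of matrix coefficients of finitely many nontrivial irreducible representations. By (9), for every $l_0$,
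$$\mathbf E\Big\|\sum_{l\le l_0}\ell_l\big(U_{l-1}^{-1}VU_{l-1}-\bar V\big)\Big\|^2\le\frac{C\max_l\ell_l}{\alpha^2}\to0 .$$
The partial sums are uniformly Lipschitz as functions of the length $\sum_{l\le l_0}\ell_l$. Combining this with (8), we get
$$\sup_t\Big\|\int_0^t(\Psi-\bar V)\Big\|\to0\quad\text{in probability}, \tag{10}$$
and $\int\|\Psi\|$ is bounded in probability.

Let $\Phi(t,x)$ be the fundamental matrix of (5). Then $T(x)=P_M\Phi(\sum\ell_l,x)$, and
$$e^{-ixtJ\bar V}\Phi(t,x)-1=ix\int_0^te^{-ixt'J\bar V}J\big(\Psi(t')-\bar V\big)\Phi(t',x)\,dt' .$$
Gronwall's inequality bounds $\Phi$ and $\int\|\partial_t\Phi\|$ in terms of $|x|$ and $\int\|\Psi\|$. Integrating by parts and using (10), we find that the right side tends to zero, locally uniformly in $x$. Together with (8), this proves (ii). ∎

### 3.4. Proof of Theorem 1

For $j\ne j'$ we have
$$p_j+p_{j'}>p_{N-1}>\sqrt{2N-1}\ge\Omega .$$
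Since also $y_{jj}=0$, the backscattering blocks of $\mathcal L(g)$ vanish. So $\mathcal L(g)=\iota(iA)$ for a real symmetric matrix $A$.

The differences
$$p_j-p_{j+1}=\frac{2j+1}{p_j+p_{j+1}}$$
increase with $j$. By (2), $A_{j,j+1}\ne0$ for $j<K(k)$, while $A_{jj'}=0$ whenever $\max(j,j')>K(k)$. If $\Omega^2=2N-1$, all these differences are less than $\Omega$, so $K=N$.

Replacing $g$ by $g_n$ changes $\mathcal L(\alpha_lg)$ by $O(\alpha^2)$. Lemma 1 therefore gives (7) with $\varepsilon=\alpha^2$ and $\Delta_l=0$.

*Asymmetric case.* All sides are free. By Proposition 2, $\det(T(x)-1)$ converges in law, locally uniformly, to
$$\det(Ue^{ix\bar v}-1)\,\det(\bar Ue^{-ix\bar v}-1), \tag{11}$$
where $U$ is Haar distributed in $H$. The two factors have the same zeros, all real. After multiplication by $\rho(k)$, the zeros of either factor have the law of $\Xi_2(k)$. By Hurwitz's theorem and Lemma 2(i), $Y$ converges in law to $2\Xi_2(k)$.

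Lemma 2(iii) and Proposition 2(i) bound all moments of the number of points of $Y$ in a bounded interval. These bounds are uniform in $k\in I$, since Step 1 uses only the error constants in (7). Thus $\mathbf EF(Y)\to\mathbf EF(2\Xi_2(k))$, boundedly in $k$. Proposition 1 and dominated convergence finish this case.

*Mirror case.* The first $r$ sides are free, and $E_{M+1-l}=E_l$, $B_{M-l}=B_l$. The operation $\sharp$ reverses products and fixes every $B_l$ and $E_l$. Hence
$$T=B_M\,T_l^\sharp\,B_l^{-1}\,T_{M-l},\qquad1\le l\le r . \tag{12}$$
Apply Proposition 2 to $T_r$, with $\tau=1/2$. Since $B_r,B_M\to1$, formula (12) with $l=r$ gives the limit (11) with $U$ replaced by $U^TU$. Its zeros give $2\Xi_1(k)$.

Finally, $\|B^{-1}\|=\|B^\sharp\|=\|B\|$ on $\mathcal G$. At $x=0$, formula (12) therefore bounds every $\|P_l\|$ by $C\max_{l\le r}\|P_l\|^3$. The moment bounds and the conclusion follow as before. ∎

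## 4. Mixed spectra at high energies

We now let the number of channels grow. Denote by $\mathrm{Sine}_1$ and $\mathrm{Sine}_2$ the bulk point processes of the GOE and GUE, with unit density unless stated otherwise.

**Theorem 2.** *(a) Fix $\Omega$ and $\delta>0$. As $k\to\infty$ with $\operatorname{dist}(k,\mathbb Z)\ge\delta$, the process $\Xi_\beta(k)$ converges in law to the independent superposition of $\mathrm{Sine}_\beta$ with density*
$$w_*=\frac2\pi\arctan\Omega$$
*and a Poisson process with density $1-w_*$.*

*(b) There are smooth tracks without symmetries, and cutoffs $k_n\to\infty$, whose unfolded spectra, seen from a uniform $k\in[1,k_n]$, converge in law to $2\,\mathrm{Sine}_2$. For tracks with a mirror symmetry the same holds with $2\,\mathrm{Sine}_1$.*

*Proof.* (a) If $j/k\to t<1$, then $p_j-p_{j+1}\to t/\sqrt{1-t^2}$. Hence $K/k\to\Omega/\sqrt{1+\Omega^2}$. Comparison with integrals gives
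$$\sum_{j\le K}p_j^{-1}\to\arctan\Omega,\qquad\sum_{j<N}p_j^{-1}\to\frac\pi2 .$$
Also $p_N^{-1}\le(2N\delta)^{-1/2}\to0$. Therefore $w_1+\dots+w_K\to w_*$ and $\max_jw_j\to0$.

The circular ensembles converge to the sine processes [13]. Each remaining lattice puts at most one point in a fixed bounded interval when $k$ is large. That point is uniformly distributed, and it is present with probability $w_j$ times the length of the interval. The superposition of these independent lattices converges to a Poisson process of density $1-w_*$.

(b) Choose $\Omega$ large, $\delta$ small, and then the cutoff large. All but a small fraction of the range of $k$ is covered by finitely many compact intervals on which Theorem 1 applies and $\Xi_\beta(k)$ is close in law to $\mathrm{Sine}_\beta$. Now choose the polygon far enough in its sequence, and then $L$ large. Convergence in law is metrizable, so a diagonal sequence has the required property. ∎

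The weight $w_*$ has a classical meaning. A trajectory at angle $\phi$ to the axis oscillates across the guide with frequency $\tan\phi$ per unit length. The profile $g$ contains this frequency exactly when $\tan\phi<\Omega$, and such directions have relative Liouville measure $w_*$. This agrees with the Berry–Robnik rule [14] that each part of the spectrum is weighted by its phase space volume.

## 5. Fully chaotic billiards

We make no claim of hyperbolicity for the smooth tracks above. For tracks made of segments and circular arcs, Bunimovich and Del Magno [15] proved the following. If every arc has central angle at least $\pi$ and the straight parts are sufficiently long, then the Lyapunov exponents of the billiard map are nonzero almost everywhere.

In such tracks the jumps of curvature cause backscattering. We choose the radius so that the reflections from the two ends of an arc cancel.

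**Theorem 3.** *Let $k_0\in(N,N+1)$ be such that $p_1(k_0),\dots,p_N(k_0)$ are rationally independent; this excludes only countably many values. There are tracks $Q_{n,L}$ made of segments and semicircles, and intervals $I_n$ centred at $k_0$, with the following properties. For large $L$ each track is hyperbolic and has no nontrivial isometry. For every statistic $F$,*
$$\lim_{n\to\infty}\lim_{L\to\infty}\langle F\rangle_{I_n}=\mathbf E\,F\big(2\,\mathcal C_2(N,1)\big).$$

The countability statement follows from the analyticity argument in Proposition 1. Letting $N\to\infty$ along a diagonal sequence gives hyperbolic billiards with the limit $2\,\mathrm{Sine}_2$.

A semicircle has $\|\kappa\|_1=\pi$, so the expansion in Lemma 1 needs a supplement.

**Lemma 3.** *Let $\kappa=\pm1/R$ for $|s|\le\pi R/2$, and $\kappa=0$ elsewhere. As $R\to\infty$, locally uniformly in $k$,*
$$B=1+\mathcal L(\kappa)+\iota(i\Delta)+O(R^{-2}\log R),$$
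*where $\Delta=O(1/R)$ is real and diagonal.*

*Proof.* We use the notation of Lemma 1. Now $\|\varphi_\nu\|=O(1)$ and $\|\Gamma_0\|=O(1/R)$. On the bend,
$$\langle b\varphi_\nu(s),\varphi_\mu(s)\rangle_{L^2(dy)}=c_{\mu\nu}e^{i(q_\nu-q_\mu)s},\qquad c_{\mu\nu}=O(1/R),\quad c_{\nu\nu}=O(R^{-2}).$$
The last bound holds because $y_{jj}=0$. The $q_\nu$ are distinct, so the integral of this function over any part of the bend is $O(1/R)$. Consequently $\Gamma b\varphi_\nu$ and $\Gamma^*b\varphi_\nu$ have norm $O(1/R)$.

The scalar product in (3) equals
$$\langle b\varphi_\nu,\varphi_\mu\rangle-\langle\Gamma b\varphi_\nu,b\varphi_\mu\rangle+\big\langle b(1+\Gamma b)^{-1}\Gamma b\varphi_\nu,\Gamma^*b\varphi_\mu\big\rangle .$$
The whole expression is $O(1/R)$, and its last term is $O(R^{-2})$. Let $\mu\ne\nu$. The first term gives (2) up to $O(R^{-2})$.

In the second term, $\Gamma_1$ contributes a sum over $\mu'$ of constant multiples of
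$$c_{\mu\mu'}c_{\mu'\nu}\iint_{s'<s}e^{i(q_{\mu'}-q_\mu)s+i(q_\nu-q_{\mu'})s'}\,ds'\,ds .$$
The integral is $O(1)$ if $\mu'\notin\{\mu,\nu\}$. Otherwise it is $O(R)$, but one of the coefficients is $O(R^{-2})$. So this contribution is $O(R^{-2})$.

By Plancherel's theorem in $s$, the contribution of $\Gamma_0=\eta\mathcal T\eta$ is at most
$$CR^{-2}\int\min\big(R,|\omega-q_\nu|^{-1}\big)\min\big(R,|\omega-q_\mu|^{-1}\big)\,d\omega=O(R^{-2}\log R).$$

Finally, $B\in\mathcal G$ and $B=1+O(1/R)$. Its diagonal therefore has the stated form up to $O(R^{-2})$. ∎

*Proof of Theorem 3.* *The bends.* By Kronecker's theorem there are radii $R=R_n\to\infty$ with
$$\frac{\pi R}2\,p_j(k_0)\to(-1)^j\frac\pi4\pmod{2\pi},\qquad 1\le j\le N.$$
Choose $I_n$ of length $o(1/R)$, so that this holds uniformly on $I_n$. We have
$$\hat\kappa(\omega)=\pm\frac{2\sin(\pi R\omega/2)}{R\omega}.$$
For odd $j-j'$, the sine tends to $0$ at $\omega=p_j+p_{j'}$ and to $\pm1$ at $\omega=p_j-p_{j'}$. Lemma 3 thus gives the expansion in (7), uniformly on $I_n$, with
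$$K=N,\qquad\alpha=1/R,\qquad\alpha_l=\pm1/R,\qquad\alpha^2\le\varepsilon=o(\alpha).$$
Choose $M=2d$, with $d$ odd, such that $M\alpha^2\to\infty$ and $M\varepsilon^2\to0$.

*The track.* The central curve is a closed meander whose straight parts lie on horizontal lines at heights $0,2R,\dots,2dR$. It climbs through $d$ semicircles at abscissas alternately near $-2$ and $-1$, beginning and ending near $-2$. It descends through $d$ semicircles at abscissas alternately near $2$ and $1$, beginning and ending near $2$. The abscissas are then scaled so that the straight parts have total length $L$.

We have $L_l=L\ell_l+\pi R$, $\ell_l=O(1/M)$ and $\sum(-1)^l\ell_l=0$. For generic abscissas, $\ell_1,\dots,\ell_{M-1}$ are rationally independent. All the straight parts then have different lengths, so there is no nontrivial isometry. For large $L$ the track is hyperbolic by [15].

*The spectrum.* Proposition 1 applies with $M-1$ free sides and
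$$\theta_M=-\sum_{l<M}(-1)^l\theta_l .$$
Take any sequence $k\in I_n$, and apply Proposition 2 to the first $M-1$ factors. Since $B_M\to1$ and $\ell_M\to0$, it remains to show that $D_MU_{M-1}$ converges to Haar measure on $U(N)$.

Let $\Lambda$ be a nontrivial irreducible representation. First,
$$\Pi_0\,\mathbf E\Lambda(D_MU_{M-1})=\Pi_0\,\mathbf E\Lambda(U_{M-1})\to0$$
by (9). For $a\ne0$, we have $\Pi_a\Lambda(D_M)=e^{ia\cdot\theta_M}\Pi_a$. Averaging over $\theta_{M-1}$ gives
$$\big\|\Pi_a\,\mathbf E\Lambda(D_MU_{M-1})\big\|\le\big\|\Pi_a\Lambda(W_{M-1})\Pi_{-a}\big\|=O(\alpha).$$
This proves convergence to Haar measure.

The limiting determinant is therefore (11) with $H=U(N)$. The moment bounds hold as before, because $\Psi$ involves only $P_0,\dots,P_{M-1}$. Thus $\mathbf EF(Y)\to\mathbf EF(2\,\mathcal C_2(N,1))$ uniformly on $I_n$, and Proposition 1 completes the proof. ∎

## 6. Conclusions

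The unitary statistics predicted in [3] do occur for the real Dirichlet Laplacian in domains of constant width without spatial symmetries. They also occur in domains whose classical dynamics is hyperbolic. The proof identifies the mechanism. Time reversal invariance only places the transfer matrix in $\mathcal G$. Suppression of backscattering confines it to the subgroup of matrices $\operatorname{diag}(U,\bar U)$, and forward scattering makes $U$ Haar distributed on the coupled channels. Time reversal then doubles the levels but puts no constraint on $U$. A mirror symmetry replaces $U$ by $U^TU$ and restores the orthogonal class.

Three limitations remain. The limits are iterated, and we give no bound on the required length in terms of $N$. For the hyperbolic tracks the result holds in selected energy windows, and the proof does not use hyperbolicity. Finally, the high energy limit for a single billiard, including the convex examples of [3], remains open.

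## References

1. O. Bohigas, M.-J. Giannoni, C. Schmit, Characterization of chaotic quantum spectra and universality of level fluctuation laws, *Phys. Rev. Lett.* 52 (1984), 1.
2. F. Leyvraz, C. Schmit, T. H. Seligman, Anomalous spectral statistics in a symmetrical billiard, *J. Phys. A* 29 (1996), L575.
3. B. Gutkin, Dynamical "breaking" of time reversal symmetry and converse quantum ergodicity, arXiv:0704.3289.
4. G. Veble, T. Prosen, M. Robnik, Expanded boundary integral method and chaotic time-reversal doublets in quantum billiards, arXiv:nlin/0612011.
5. B. Dietz, T. Guhr, B. Gutkin, M. Miski-Oglu, A. Richter, Spectral properties and dynamical tunneling in constant-width billiards, arXiv:1407.6630.
6. M. Akila, B. Gutkin, Spectral statistics of nearly unidirectional quantum graphs, arXiv:1503.01342.
7. B. Valkó, B. Virág, Random Schrödinger operators on long boxes, noise explosion and the GOE, arXiv:0912.0097.
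8. C. Sadel, B. Virág, A central limit theorem for products of random matrices and GOE statistics for the Anderson model on long boxes, arXiv:1411.1040.
9. D. Grieser, Spectra of graph neighborhoods and scattering, arXiv:0710.3405.
10. F. Barra, P. Gaspard, On the level spacing distribution in quantum graphs, *J. Stat. Phys.* 101 (2000), 283.
11. R. Alonso, L. Borcea, J. Garnier, Wave propagation in waveguides with random boundaries, arXiv:1111.1118.
12. Y. Kawada, K. Itô, On the probability distribution on a compact group I, *Proc. Phys.-Math. Soc. Japan* 22 (1940), 977.
13. M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier, 2004.
14. M. V. Berry, M. Robnik, Semiclassical level spacings when regular and chaotic orbits coexist, *J. Phys. A* 17 (1984), 2413.
15. L. A. Bunimovich, G. Del Magno, Track billiards, arXiv:0806.0714.
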